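\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\ch{\operatorname{ch}}
\def\rk{\operatorname{rk}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\O{{\mathcal O}}
\def\T{{\mathcal T}}
\def\U{{\mathcal U}}
\def\W{{\mathcal W}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title{Chern classes of ample bundles on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve asymptotically the existence problem for ample vector bundles with given Chern classes on $\PP^3$. In any fixed rank $r\geq 3$, the ratios $u=c_2/c_1^2$ and $v=c_3/c_1^3$ lie in the region $0<u<1$, $\max\{0,2u-1\}<v<u^2$. If $c_1$ is large, all integers with $c_3\equiv c_1c_2 \pmod 2$ and with ratios in a given compact subset of this region do occur.
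In any dimension $n$, we prove that the Chern classes of an ample bundle of rank at least $n$ on $\PP^n$ form a totally positive triangular Toeplitz matrix. This gives inequalities which are sharp and do not follow from those of Fulton and Lazarsfeld.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth irreducible complex projective variety of dimension $n$. A vector bundle $\E$ on $X$ is \emph{ample} if the line bundle $\O_{\PP(\E)}(1)$ is. Since this notion was introduced in \cite{Ha}, a basic problem has been to understand which Chern classes an ample bundle can have. After the work of Kleiman \cite{Kl} and of Bloch and Gieseker \cite{BG}, Fulton and Lazarsfeld \cite{FL} found all the \emph{linear} inequalities that hold for the Chern numbers of all ample bundles: they are generated by the positivity of the Schur polynomials of degree $n$. Two questions remain. Which non--linear inequalities are there? And which classes actually occur on a given variety, in the first place on $\PP^n$?

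The second question has been studied on $\PP^2$ by Le Potier \cite{LP}, and on minimal rational surfaces by Huizenga and Kopper \cite{HK}, in both cases for stable bundles. As for the first, Ross and Toma \cite{RT} proved Hodge--Riemann relations for Schur classes, and deduced that the numbers $c_k(\E)\cdot H^{n-k}$, with $H$ ample, form a log--concave sequence. Coskun and Ross \cite{CR} classified the classes of irreducible subvarieties of dimension two and three in Grassmannians. Their result concerns the Chern numbers of globally generated bundles on varieties which are allowed to change with the bundle. To our knowledge, the Chern classes of ample bundles on $\PP^n$ have not been determined, even asymptotically, for any $n\geq 3$.

In this paper we give the asymptotic answer for $\PP^3$. If $\E$ is ample of rank $r\geq 3$ on $\PP^3$, then $c_3\equiv c_1c_2\pmod 2$ and
\[
c_1>0,\qquad 0<c_2<c_1^2,\qquad \max\{0,\,2c_1c_2-c_1^3\}<c_3<\frac{c_2^2}{c_1}.
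\]
We prove that these conditions are also sufficient, as soon as $c_1$ is large and the point $(c_2/c_1^2,c_3/c_1^3)$ stays away from the boundary of the region they define (see Theorem \ref{thm:p3}). Hence, for fixed rank $r\geq 3$ and $c_1=d$, the number of pairs $(c_2,c_3)$ that occur is asymptotic to $d^5/24$ (see Corollary \ref{cor:count}). This is one third of the number allowed by \cite{FL} and by parity. Up to scaling, the same answer holds on every threefold of Picard number one (see Corollary \ref{cor:pic1}).

Most of the proof works in all dimensions. In Theorem \ref{thm:ineq} we show that an ample bundle of rank $r$ on $\PP^n$ satisfies
\[
\det\big(c_{q-i+j}\big)_{1\leq i,j\leq p}>0\qquad\text{for } p+q\leq n+1,\quad q\leq r.
\]
These determinants have degree $pq$, which can be as large as $(n+1)^2/4$. For $p=2$ or $q=2$ they express log--concavity, as in \cite{RT}. For $r\geq n$ the inequalities say that the triangular Toeplitz matrix of the Chern classes is totally positive. Each of the $n$ inequalities with $p+q=n+1$ cuts out part of the true boundary of the set of scaled Chern classes of ample bundles (see Theorem \ref{thm:sharp}). In Theorem \ref{thm:exist} we show that, in the interior of the region filled by globally generated bundles, the Schwarzenberger congruences are asymptotically the only obstruction to existence. In Corollary \ref{cor:edrei} we describe the limit for $n\to\infty$.

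We do not know whether total positivity is asymptotically sufficient when $n\geq 4$. On $\PP^3$ we do not decide which classes close to the boundary occur. The bundles we construct are not claimed to be stable.

The proof of Theorem \ref{thm:ineq} follows the method of \cite{BG}, which combines the hard Lefschetz theorem with twisting. A link between Hodge--Riemann relations for algebras with two generators and totally positive Toeplitz matrices appears in \cite{MMS}. Lemma \ref{lem:digits} uses the finite difference identity familiar from the Prouhet--Tarry--Escott problem.

\section{Preliminaries}\label{sec:prel}

\subsection{}\label{ssec:series}
We identify a vector $a=(a_1,\ldots,a_n)\in\RR^n$ with the truncated series
\[
a(t)=1+a_1t+\cdots+a_nt^n\in\RR[t]/(t^{n+1}),
\]
and we set $a_0=1$ and $a_k=0$ for $k<0$. We will use three operations on $\RR^n$. The first is the \emph{product} of truncated series. The second is the \emph{scaling}
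\[
\rho\cdot a=(\rho a_1,\rho^2a_2,\ldots,\rho^na_n),\qquad \rho>0.
\]
The third is the \emph{duality} $a\mapsto a^\vee$, the involution defined by $a^\vee(t)\,a(-t)=1$.

Let $\lambda$ be a partition, with conjugate $\lambda'$, such that $\lambda_1+\lambda'_1\leq n+1$. By the Jacobi--Trudi identities (see \cite[I.3]{Ma}), the corresponding Schur polynomial is
\[
s_\lambda(a)=\det\big(a_{\lambda'_i-i+j}\big)_{1\leq i,j\leq \lambda_1}=\det\big(a^\vee_{\lambda_i-i+j}\big)_{1\leq i,j\leq\lambda'_1}.
\]
No index larger than $n$ occurs here. For the rectangle $\lambda=(p^q)$, where $p,q\geq 1$ and $p+q\leq n+1$, we write
\begin{equation}\label{eq:D}
D_{p,q}(a)=\det\big(a_{q-i+j}\big)_{1\leq i,j\leq p}=\det\big(a^\vee_{p-i+j}\big)_{1\leq i,j\leq q}.
\end{equation}
We set
\[
\T_n=\{a\in\RR^n : D_{p,q}(a)>0 \text{ for all } p,q\geq 1 \text{ with } p+q\leq n+1\}.
\]
This open set is stable under scaling. It is also stable under duality, because $D_{p,q}(a^\vee)=D_{q,p}(a)$.

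The $D_{p,q}(a)$ are minors of the upper triangular Toeplitz matrix $(a_{j-i})_{0\leq i,j\leq n}$, formed with initial rows and consecutive columns. By a criterion of Cryer (see \cite{Cr} or \cite[Ch. 2]{Pi}), one has $a\in\T_n$ if and only if this matrix is \emph{totally positive}, i.e., all its minors are positive except those that vanish on every upper triangular matrix.

\subsection{}\label{ssec:bundles}
The Chern classes of a bundle $\E$ on $\PP^n$ will be considered as integers, so that $c(\E)\in\ZZ^n$. Let $\varphi_m:\PP^n\to\PP^n$ be the finite morphism which raises the coordinates to the $m$--th power. Then
\[
c(\varphi_m^*\E)=m\cdot c(\E).
\]
We denote by $\A_n$ the closure in $\RR^n$ of the set of vectors $\rho\cdot c(\E)$, with $\rho>0$ and $\E$ ample on $\PP^n$. We define $\G_n$ in the same way, using globally generated bundles.

\begin{lemma}\label{lem:ops}
One has $\G_n\subseteq\A_n$. The set $\G_n$ is stable under scaling, product and duality, and it contains the truncations of all the series
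\begin{equation}\label{eq:edrei}
e^{\gamma t}\,\frac{\prod_i(1+\alpha_it)}{\prod_j(1-\beta_jt)},\qquad \alpha_i,\beta_j,\gamma\geq 0,\quad \sum_i\alpha_i+\sum_j\beta_j<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $\E$ and $\F$ be globally generated. The bundle $(\varphi_m^*\E)(1)$ is ample, and $m^{-1}\cdot c((\varphi_m^*\E)(1))$ tends to $c(\E)$ as $m\to\infty$. This gives the inclusion.

Stability under scaling is clear. For positive integers $k,l,m$, the product of $\frac km\cdot c(\E)$ and $\frac lm\cdot c(\F)$ is $\frac 1m\cdot c(\varphi_k^*\E\oplus\varphi_l^*\F)$. Taking limits, we see that $\G_n$ is stable under product. The dual of the kernel of $H^0(\E)\otimes\O\to\E$ is globally generated and has Chern vector $c(\E)^\vee$, so $\G_n$ is stable under duality.

Finally $\G_n$ contains $c(\O(1))=1+t$. Hence it contains $1+\alpha t$ and $(1-\beta t)^{-1}$ for all $\alpha,\beta\geq 0$. Every series \eqref{eq:edrei} is a limit of finite products of these.
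\end{proof}

We will also need the following remark of Serre.

\begin{lemma}\label{lem:serre}
Let $\F$ be a globally generated bundle on $\PP^n$ and let $r\geq n$. Then there is a globally generated bundle of rank $r$ with the same Chern classes as $\F$.
\end{lemma}

\begin{proof}
If $\rk(\F)<r$, add trivial summands. If $\rk(\F)>r$, a general section of $\F$ vanishes nowhere, because $\rk(\F)>n$. Divide by this section and repeat.
\end{proof}

\subsection{}\label{ssec:K}
The Grothendieck ring of $\PP^n$ is $K(\PP^n)=\ZZ[x]/((x-1)^{n+1})$, where $x=[\O(1)]$. The classes of rank $0$ form the ideal $I=(x-1)$. If $h$ is the hyperplane class, we write the Chern character of $z\in K(\PP^n)$ as $\rk(z)+\sum_{k=1}^n\ch_k(z)h^k$, and we set
\[
\ch(z)=(\ch_1(z),\ldots,\ch_n(z))\in\QQ^n.
\]
Since $(e^h-1)^k=h^k+\cdots$, for $1\leq k\leq n$ we have:
\begin{equation}\label{eq:filt}
\text{if } z\in I^k, \text{ then } \ch_k(z)\in\ZZ, \text{ and } \ch_k(z)=0 \text{ if and only if } z\in I^{k+1}.
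\end{equation}
Newton's identities give a polynomial automorphism $\Phi$ of $\RR^n$, defined over $\QQ$ and commuting with scaling, such that $\Phi(c(z))=\ch(z)$ for all $z$.

We say that $c\in\ZZ^n$ is \emph{admissible} if $c=c(z)$ for some $z\in K(\PP^n)$. The rank of $z$ can then be chosen arbitrarily. Write $c(t)=\prod_i(1+y_it)$. The only candidate of rank $0$ is $z=\sum_{k=1}^n z_k(x-1)^k$ with $z_k=\sum_i\binom{y_i}{k}$. So $c$ is admissible if and only if all the $z_k$ are integers. These are the \emph{Schwarzenberger congruences}. For $n=3$ one computes
\[
z_1=c_1,\qquad z_2=\binom{c_1}{2}-c_2,\qquad z_3=\binom{c_1}{3}+c_2+\frac{c_3-c_1c_2}{2},
\]
so that $c$ is admissible if and only if $c_3\equiv c_1c_2\pmod 2$.

\section{Inequalities for the Chern classes of ample bundles}\label{sec:ineq}

In this section we prove the necessary conditions. The only property of $\PP^n$ we need is that Chern classes are proportional to powers of the polarization.

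\begin{thm}\label{thm:ineq}
Let $X$ be a smooth irreducible complex projective variety of dimension $n$ and let $h$ be the class of an ample divisor. Let $\E$ be an ample bundle of rank $r$ on $X$ such that
\[
c_k(\E)=a_kh^k\quad\text{in } H^{2k}(X,\RR),\qquad 1\leq k\leq n,
\]
for some $a\in\RR^n$. Then
\[
D_{p,q}(a)>0\qquad\text{for all } p,q\geq 1\text{ with } p+q\leq n+1\text{ and } q\leq r.
\]
In particular $a\in\T_n$ if $r\geq n$.
\end{thm}

\begin{proof}
The polynomial $D_{p,q}$ involves only $a_1,\ldots,a_{p+q-1}$. So, after restricting to a general complete intersection in $X$, we may assume that $n=p+q-1$.

Let $\pi:Y=\PP(\E)\to X$ be the bundle of one--dimensional quotients of $\E$. It has dimension $N=n+r-1$. Set $\xi=c_1(\O_Y(1))$, denote $\pi^*h$ again by $h$, and put $b=a^\vee$. Then
\begin{equation}\label{eq:push}
\sum_{k=0}^r(-1)^k\pi^*c_k(\E)\,\xi^{r-k}=0,\qquad \pi_*\xi^{r-1+k}=b_kh^k\quad (1-r\leq k\leq n).
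\end{equation}
Let $R=\bigoplus_iR^i$, with $R^i\subseteq H^{2i}(Y,\RR)$, be the subalgebra generated by $h$ and $\xi$. By the hypothesis and \eqref{eq:push}, the monomials $h^k\xi^j$ with $0\leq k\leq n$ and $0\leq j\leq r-1$ form a basis of $R$.

We claim that no non--zero $z\in R^i$ is orthogonal to $R^{N-i}$. Write $z$ in the above basis. Among the monomials which occur, let $h^k\xi^j$ be the one with the smallest $k$, and let $\mu\neq 0$ be its coefficient. Since $h^{n+1}=0$, we have
\[
\int_Y z\,h^{n-k}\xi^{r-1-j}=\mu\int_Xh^n\neq 0,
\]
which proves the claim.

For every real $t\geq 0$, the class $\xi_t=\xi+th$ is a K\"ahler class on $Y$. Take $i=q-1$. Then $i\leq r-1$ and $i\leq n-1$, hence $2i\leq N$, and the classes
\begin{equation}\label{eq:basis}
h^k\xi_t^{\,i-k},\qquad 0\leq k\leq i,
\end{equation}
form a basis of $R^i$. By the hard Lefschetz theorem, multiplication by $\xi_t^{N-2i}$ is injective on $H^{2i}(Y,\RR)$, and it maps $R^i$ to $R^{N-i}$. By the claim, applied in degree $N-i$, the bilinear form
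\[
(z,z')\longmapsto\int_Yz\,z'\,\xi_t^{N-2i}
\]
on $R^i$ is therefore non--degenerate.

We compute its matrix in the basis \eqref{eq:basis}. By \eqref{eq:push}, for $0\leq k\leq n$ we have $\pi_*\xi_t^{\,r-1+k}=b_k(t)h^k$, where
\[
b_k(t)=\sum_{j=0}^k\binom{r-1+k}{j}\,b_{k-j}\,t^j.
\]
Set $b_k(t)=0$ for $k<0$. The entry of index $(k,l)$ of the matrix is
\[
\int_Yh^{k+l}\xi_t^{N-k-l}=b_{n-k-l}(t)\int_Xh^n.
\]
Now reverse the order of the columns, i.e., replace $l$ with $i-l$. As $n-i=p$, we find that
\[
P(t):=\det\big(b_{p-k+l}(t)\big)_{0\leq k,l\leq q-1}\neq 0\qquad\text{for all } t\geq 0.
\]

For $k\geq 0$, the polynomial $b_k(t)$ has degree $k$. Its leading coefficient $\binom{r-1+k}{k}$ is the value at $(1,\ldots,1)$ of the complete symmetric polynomial of degree $k$ in $r$ variables. Hence $P$ has degree at most $pq$. By the Jacobi--Trudi identity, the coefficient of $t^{pq}$ is the value at $(1,\ldots,1)$ of the Schur polynomial of $(p^q)$ in $r$ variables. This value is positive, because $q\leq r$. So $P(t)>0$ for $t\gg 0$. Since $P$ has no zeros in $[0,+\infty)$, we get $P(0)>0$. By \eqref{eq:D} we have $P(0)=D_{p,q}(a)$, and the theorem follows.
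\end{proof}

\begin{corollary}\label{cor:incl}
If $\E$ is a nef bundle of any rank on $\PP^n$, then $c(\E)$ lies in the closure $\overline{\T}_n$ of $\T_n$. In particular
\[
\G_n\subseteq\A_n\subseteq\overline{\T}_n.
\]
\end{corollary}

\begin{proof}
The bundle $\E_m=(\varphi_m^*\E)(1)\oplus\O(1)^{\oplus n}$ is ample of rank at least $n$. Hence $m^{-1}\cdot c(\E_m)$ lies in $\T_n$, and this vector tends to $c(\E)$ as $m\to\infty$. The first inclusion is in Lemma \ref{lem:ops}.
\end{proof}

\section{Ample bundles with prescribed Chern classes}\label{sec:exist}

By definition, a point of $\G_n$ is only approximated by scaled Chern vectors of bundles. In this section we pass from approximate to exact Chern classes. Our aim is the following:

\begin{thm}\label{thm:exist}
Let $K$ be a compact subset of the interior of $\G_n$. Then there are constants $d_0,\delta>0$ with the following property. Let $d\geq d_0$, let $c\in\ZZ^n$ be an admissible vector with $d^{-1}\cdot c\in K$, and let $r$ be an integer with $n\leq r\leq\delta d$. Then there is a bundle $\E$ of rank $r$ on $\PP^n$ such that $c(\E)=c$ and $\E(-1)$ is globally generated. In particular $\E$ is ample.
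\end{thm}

We first construct families of bundles in which $\ch_k$ runs through an interval of integers, up to a translation, while $\ch_1,\ldots,\ch_{k-1}$ stay fixed.

\begin{lemma}\label{lem:digits}
There is a constant $C\geq 1$, depending only on $n$, with the following property. For every $1\leq k\leq n$ and every real $L\geq 1$ there are globally generated bundles $\W(w)$ on $\PP^n$, indexed by the integers $w$ with $|w|\leq L^k$, such that
\begin{itemize}
\item[(i)] the class $[\W(w)]-[\W(0)]$ lies in $I^k$, and its $\ch_k$ equals $w$;
\item[(ii)] $|\ch_l(\W(w))|\leq CL^l$ for $1\leq l\leq n$.
\end{itemize}
\end{lemma}

\begin{proof}
For each integer $s\geq 0$, write $2^s=m_1\cdots m_k$, where the $m_j$ are powers of $2$ with $m_j\leq 2^{\lceil s/k\rceil}\leq 2\cdot 2^{s/k}$. Consider the line bundles $\O(\sum_{j\in J}m_j)$, for $J\subseteq\{1,\ldots,k\}$. Let $\U_s^+$ be the direct sum of those with $k-|J|$ even, and let $\U_s^-$ be the direct sum of the others. Both bundles are globally generated, and
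\[
[\U_s^+]-[\U_s^-]=\prod_{j=1}^k(x^{m_j}-1).
\]
This class lies in $I^k$ and its $\ch_k$ is $m_1\cdots m_k=2^s$. Moreover
\begin{equation}\label{eq:Ubound}
0\leq\ch_l(\U_s^\pm)\leq 2^n(2n)^n\,2^{sl/k}\qquad\text{for } 1\leq l\leq n.
\end{equation}

Let $S\geq 2$ be the integer such that $2^{S-2}\leq L^k<2^{S-1}$. If $|w|\leq L^k$, then $0<w+2^{S-1}<2^S$, so that
\[
w+2^{S-1}=\sum_{s=0}^{S-1}\epsilon_s2^s,\qquad\epsilon_s\in\{0,1\}.
\]
We define $\W(w)$ as the direct sum, over $0\leq s\leq S-1$, of $\U_s^+$ if $\epsilon_s=1$ and of $\U_s^-$ if $\epsilon_s=0$. Then
\[
[\W(w)]=\sum_{s=0}^{S-1}[\U_s^-]+\sum_{s=0}^{S-1}\epsilon_s\big([\U_s^+]-[\U_s^-]\big),
\]
which gives (i). Property (ii) follows from \eqref{eq:Ubound} and from
\[
\sum_{s=0}^{S-1}2^{sl/k}\leq\frac{2^{Sl/k}}{2^{1/n}-1}\leq\frac{4^nL^l}{2^{1/n}-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:gg}
Let $K$ be a compact subset of the interior of $\G_n$. Then there is a constant $d_0$ such that, for $d\geq d_0$, every admissible $c\in\ZZ^n$ with $d^{-1}\cdot c\in K$ is the Chern vector of a globally generated bundle on $\PP^n$.
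\end{proposition}

\begin{proof}
We use the maximum norm on $\RR^n$. Choose $\epsilon>0$ such that the closed $\epsilon$--neighbourhood $K'$ of $\Phi(K)$ is contained in $\Phi(\G_n)$. Let $C$ be as in Lemma \ref{lem:digits}. Choose, starting from the last one, numbers $0<\delta_0<\delta_1<\cdots<\delta_n<1$ such that
\[
nC\delta_n\leq\epsilon\qquad\text{and}\qquad (1+2nC)\,\delta_{k-1}\leq\delta_k^k\quad\text{for } 1\leq k\leq n.
\]
The second condition implies
\begin{equation}\label{eq:deltas}
\delta_0+2C\sum_{j=1}^{k-1}\delta_j^k\leq\delta_k^k\qquad\text{for } 1\leq k\leq n.
\end{equation}

Since $K'$ is compact, there are finitely many globally generated bundles $\F_\nu$ and numbers $\rho_\nu>0$ such that every point of $K'$ is at distance at most $\delta_0/2$ from one of the points $\rho_\nu\cdot\ch(\F_\nu)$. If $m=\lceil\rho_\nu d\rceil$, then
\[
d^{-1}\cdot\ch(\varphi_m^*\F_\nu)=\frac md\cdot\ch(\F_\nu)
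\]
tends to $\rho_\nu\cdot\ch(\F_\nu)$ as $d\to\infty$. So we can choose $d_0\geq 1/\delta_1$ such that, for $d\geq d_0$, every point of $K'$ is at distance at most $\delta_0$ from a point $d^{-1}\cdot\ch(\F)$ with $\F$ globally generated.

Now let $d$ and $c$ be as in the statement. For $1\leq k\leq n$, let $\W_k(w)$ be the bundles given by Lemma \ref{lem:digits} for $L=\delta_kd\geq 1$. Set $\W=\bigoplus_{k=1}^n\W_k(0)$. By Lemma \ref{lem:digits}(ii), the norm of $d^{-1}\cdot\ch(\W)$ is at most $nC\delta_n\leq\epsilon$. Hence $d^{-1}\cdot(\Phi(c)-\ch(\W))$ lies in $K'$, and there is a globally generated bundle $\F$ such that $d^{-1}\cdot\ch(\F)$ is at distance at most $\delta_0$ from this point.

Since $c$ is admissible, there is a class $z$ with $c(z)=c$ and with the same rank as $\F\oplus\W$. The class $e_1=z-[\F]-[\W]$ then lies in $I$, and
\begin{equation}\label{eq:error}
|\ch_l(e_1)|\leq\delta_0d^l\qquad\text{for } 1\leq l\leq n.
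\end{equation}
We construct by induction on $k$ integers $w_k$, with $|w_k|\leq(\delta_kd)^k$, such that
\[
e_{k+1}:=e_1-\sum_{j=1}^k\big([\W_j(w_j)]-[\W_j(0)]\big)\in I^{k+1}.
\]
Assume that $w_1,\ldots,w_{k-1}$ have been found, so that $e_k\in I^k$. Set $w_k=\ch_k(e_k)$, which is an integer by \eqref{eq:filt}. By \eqref{eq:error}, Lemma \ref{lem:digits}(ii) and \eqref{eq:deltas}, we have
\[
|w_k|\leq\delta_0d^k+2C\sum_{j=1}^{k-1}(\delta_jd)^k\leq(\delta_kd)^k.
\]
Thus $\W_k(w_k)$ is defined. By Lemma \ref{lem:digits}(i) we have $e_{k+1}\in I^k$ and $\ch_k(e_{k+1})=0$. So $e_{k+1}\in I^{k+1}$ by \eqref{eq:filt}, and the inductive step is complete.

Since $I^{n+1}=0$, we get $e_{n+1}=0$. This means that $z$ is the class of the globally generated bundle $\F\oplus\bigoplus_{k=1}^n\W_k(w_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $K_1$ be a compact neighbourhood of $K$ contained in the interior of $\G_n$. Let $z$ be a class of rank $r$ with $c(z)=c$, and set $z'=zx^{-1}$. For $1\leq l\leq n$ we have
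\[
\ch_l(z')-\ch_l(z)=\frac{(-1)^l\,r}{l!}+\sum_{j=1}^{l-1}\frac{(-1)^{l-j}}{(l-j)!}\ch_j(z).
\]
Hence, if $d\geq 1$ and $r\leq\delta d$, the distance between $d^{-1}\cdot\ch(z')$ and $d^{-1}\cdot\ch(z)\in\Phi(K)$ is at most $\delta+C'/d$, where $C'$ depends only on $K$. For $\delta$ small and $d_0$ large we therefore have $d^{-1}\cdot c(z')\in K_1$.

After increasing $d_0$, we can apply Proposition \ref{prop:gg} to $K_1$. Together with Lemma \ref{lem:serre}, it gives a globally generated bundle $\F$ of rank $r$ with $c(\F)=c(z')$. Then $\F$ and $z'$ have the same Chern character. So $\E=\F(1)$ and $z$ have the same Chern character, whence $c(\E)=c$.
\end{proof}

\section{Asymptotic classification on $\PP^3$}\label{sec:p3}

For $n=3$ the polynomials \eqref{eq:D} are
\[
\begin{array}{lll}
D_{1,1}=a_1, & D_{1,2}=a_2, & D_{2,1}=a_1^2-a_2,\\[2pt]
D_{1,3}=a_3, & D_{2,2}=a_2^2-a_1a_3, & D_{3,1}=a_1^3-2a_1a_2+a_3.
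\end{array}
\]
Thus $a\in\T_3$ if and only if $a_1>0$ and $(a_2/a_1^2,\,a_3/a_1^3)$ lies in
\[
\Omega=\big\{(u,v)\in\RR^2 : 0<u<1,\ \max\{0,\,2u-1\}<v<u^2\big\}.
\]

Besides the series \eqref{eq:edrei}, we need one more family, which comes from the null correlation bundle.

\begin{lemma}\label{lem:null}
If $f\geq 0$ and $0\leq g\leq f^2/2$, then $1+ft+gt^2$ lies in $\G_3$.
\end{lemma}

\begin{proof}
If $g\leq f^2/4$, the polynomial is a product $(1+\alpha_1t)(1+\alpha_2t)$ with $\alpha_1,\alpha_2\geq 0$, and Lemma \ref{lem:ops} applies.

Let $\mathcal N$ be a null correlation bundle on $\PP^3$ (see \cite[Ch. I, \S 4.2]{OSS}). It has rank $2$ and $c(\mathcal N)=1+t^2$. Moreover $\mathcal N(1)$ is a quotient of $\Omega^1_{\PP^3}(2)$, hence it is globally generated. For integers $m\geq 1$ and $k\geq 0$, the bundle
\begin{equation}\label{eq:Nmk}
\mathcal N_{m,k}=(\varphi_m^*\mathcal N)(m+k)
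\end{equation}
is therefore globally generated, with $c_1=2(m+k)$, $c_2=(m+k)^2+m^2$ and $c_3=0$. The ratios
\[
\frac{c_2}{c_1^2}=\frac14+\frac14\Big(\frac{m}{m+k}\Big)^2
\]
are dense in $[1/4,1/2]$. As $\G_3$ is closed and stable under scaling, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:p3}
One has $\G_3=\A_3=\overline{\T}_3$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:incl}, it is enough to show that every $a\in\T_3$ lies in $\G_3$. Both $\T_3$ and $\G_3$ are stable under duality, and we have $a_1^\vee=a_1$ and $a_2+a_2^\vee=a_1^2$. So we may assume that $2a_2\leq a_1^2$.

Set $\beta=a_3/a_2>0$. Modulo $t^4$ we have
\[
(1-\beta t)\,a(t)=1+ft+gt^2,\qquad\text{where } f=a_1-\beta,\quad g=a_2-\beta a_1.
\]
The inequalities $D_{2,2}(a)>0$ and $D_{2,1}(a)>0$ give $\beta<a_2/a_1<a_1$. Hence $f>0$ and $g>0$. Moreover
\[
f^2-2g=a_1^2-2a_2+\beta^2>0.
\]
By Lemmas \ref{lem:null} and \ref{lem:ops}, the series $a(t)=(1+ft+gt^2)(1-\beta t)^{-1}$ lies in $\G_3$.
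\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:p3}
\leavevmode
\begin{itemize}
\item[(i)] The Chern classes of an ample bundle of rank $r\geq 3$ on $\PP^3$ satisfy
\[
c_1>0,\qquad c_3\equiv c_1c_2 \pmod 2,\qquad \Big(\frac{c_2}{c_1^2},\frac{c_3}{c_1^3}\Big)\in\Omega.
\]
\item[(ii)] For every compact subset $K\subset\Omega$ there are constants $d_0,\delta>0$ with the following property. If $r,c_1,c_2,c_3$ are integers such that
\[
c_1\geq d_0,\qquad 3\leq r\leq\delta c_1,\qquad c_3\equiv c_1c_2 \pmod 2,\qquad\Big(\frac{c_2}{c_1^2},\frac{c_3}{c_1^3}\Big)\in K,
\]
then there is an ample bundle $\E$ of rank $r$ on $\PP^3$ with Chern classes $c_1,c_2,c_3$. One can choose $\E$ so that $\E(-1)$ is globally generated.
\end{itemize}
\end{thm}

\begin{proof}
Part (i) follows from Theorem \ref{thm:ineq} and \S\ref{ssec:K}. As for (ii), the open set $\T_3$ lies in the interior of $\G_3$, by Proposition \ref{prop:p3}. So we can apply Theorem \ref{thm:exist} to the compact set $\{1\}\times K\subset\T_3$, with $d=c_1$.
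\end{proof}

\begin{corollary}\label{cor:count}
Fix $r\geq 3$. The number of pairs $(c_2(\E),c_3(\E))$, where $\E$ is an ample bundle of rank $r$ on $\PP^3$ with $c_1(\E)=d$, is asymptotic to $d^5/24$ as $d\to\infty$.
\end{corollary}

\begin{proof}
The region $\Omega$ is bounded, its boundary has measure zero, and its area is $\frac13-\frac14=\frac1{12}$. The points $(c_2/d^2,c_3/d^3)$ with $c_3\equiv dc_2\pmod 2$ form a lattice of covolume $2/d^5$, whose mesh tends to $0$. Theorem \ref{thm:p3}(i) gives the upper bound. Theorem \ref{thm:p3}(ii), applied to an exhaustion of $\Omega$ by finite unions of closed rectangles, gives the lower bound.
\end{proof}

For comparison, the inequalities of \cite{FL} are $v>0$, $u-v>0$ and $1-2u+v>0$. They define a triangle of area $1/4$.

\begin{corollary}\label{cor:pic1}
Let $X$ be a smooth irreducible complex projective threefold of Picard number one, let $h$ be the class of an ample divisor, and let $r\geq 3$. For $a\in\QQ^3$ the following are equivalent:
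\begin{itemize}
\item[(i)] there are a rational number $\rho>0$ and an ample bundle $\E$ of rank $r$ on $X$ such that $c_k(\E)=\rho^ka_kh^k$ in $H^{2k}(X,\QQ)$ for $k=1,2,3$;
\item[(ii)] $a\in\T_3$.
\end{itemize}
Moreover the Chern classes of every bundle on $X$ are rational multiples of the powers of $h$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:ineq} shows that (i) implies (ii). Conversely, assume (ii). If $m$ is a large and sufficiently divisible integer, then $m\cdot a$ has even integer entries, and by Theorem \ref{thm:p3} it is the Chern vector of an ample bundle of rank $r$ on $\PP^3$. Its pull--back by a finite morphism $X\to\PP^3$, defined by a multiple of $h$, is as in (i).

The last assertion needs a proof only for $c_2$. By the hard Lefschetz theorem, $c_2$ is the product of $h$ with a rational $(1,1)$--class. The latter is a multiple of $h$, because the Picard number is one.
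\end{proof}

\begin{remark}\label{rem:rank2}
In rank $2$ one has $c_3=0$, and the inequalities $D_{1,2}>0$ and $D_{3,1}>0$ read $0<c_2/c_1^2<1/2$. The ratios $c_2/c_1^2$ of ample bundles of rank $2$ on $\PP^3$ are dense in this interval. To see this, take sums of two ample line bundles, and the bundles \eqref{eq:Nmk} with $k\geq 1$.
\end{remark}

\section{Higher dimensional projective spaces}\label{sec:high}

In this section we show that, for every $n\geq 2$, each of the inequalities $D_{p,q}>0$ with $p+q=n+1$ is sharp and independent of the others.

\begin{thm}\label{thm:sharp}
Let $n\geq 2$ and let $p,q\geq 1$ with $p+q=n+1$. Let $a^0\in\RR^n$ be the truncation of
\[
\frac{\prod_{i=1}^{q-1}(1+\alpha_it)}{\prod_{j=1}^{p-1}(1-\beta_jt)},\qquad\alpha_1>\cdots>\alpha_{q-1}>0,\quad\beta_1>\cdots>\beta_{p-1}>0.
\]
Then $a^0$ is a smooth point of the hypersurface $D_{p,q}=0$, and it has an open neighbourhood $U$ such that
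\begin{itemize}
\item[(i)] $\G_n\cap U=\A_n\cap U=\{a\in U: D_{p,q}(a)\geq 0\}$;
\item[(ii)] $s_\lambda>0$ on $U$, for all partitions $\lambda\neq(p^q)$ with $\lambda_1+\lambda_1'\leq n+1$.
\end{itemize}
\end{thm}

\begin{proof}
The value $s_\lambda(a^0)$ is the hook Schur function
\[
\sum_{\mu\subseteq\lambda}s_\mu(\alpha_1,\ldots,\alpha_{q-1})\,s_{\lambda'/\mu'}(\beta_1,\ldots,\beta_{p-1}),
\]
where the terms of the sum are products of ordinary and skew Schur polynomials in the variables shown. It vanishes if $\lambda_q\geq p$, and it is positive otherwise (see \cite{BR}). The only partition with $\lambda_q\geq p$ and $\lambda_1+\lambda_1'\leq p+q$ is $(p^q)$. Hence $D_{p,q}(a^0)=0$, and (ii) holds if $U$ is small.

Now let the $\alpha_i$ and the $\beta_j$ vary, and multiply the series by $e^{\gamma t}$, with $\gamma\in\RR$. We obtain a map
\[
(\alpha_1,\ldots,\alpha_{q-1},\beta_1,\ldots,\beta_{p-1},\gamma)\longmapsto a
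\]
from $\RR^n$ to $\RR^n$. Write $\log a(t)=\sum_k(-1)^{k-1}\sigma_kt^k/k$. Then $\sigma_1,\ldots,\sigma_n$ are coordinates on the target, and
\[
\sigma_1=\gamma+\sum_i\alpha_i+\sum_j\beta_j,\qquad\sigma_k=\sum_i\alpha_i^k-\sum_j(-\beta_j)^k\quad\text{for } k\geq 2.
\]
After dividing its $k$--th row by $k$, the Jacobian matrix is the Vandermonde matrix of the $n$ distinct numbers $\alpha_i$, $-\beta_j$ and $0$. So $(\alpha,\beta,\gamma)$ are local coordinates at $a^0$.

By the first part of the proof, $D_{p,q}$ vanishes for $\gamma=0$. We have $\partial a_k/\partial\gamma=a_{k-1}$. Let us differentiate the first determinant in \eqref{eq:D} row by row. For $i<p$, the derivative of the $i$--th row is the $(i+1)$--th row, so only the last row contributes. We obtain
\[
\frac{\partial D_{p,q}}{\partial\gamma}=s_{(p^{q-1},\,p-1)},
\]
which is positive near $a^0$ by (ii). Hence the hypersurface is smooth at $a^0$, and near $a^0$ the polynomial $D_{p,q}$ has the sign of $\gamma$. The points near $a^0$ with $\gamma\geq 0$ lie in $\G_n$, by Lemma \ref{lem:ops}. Those with $\gamma<0$ do not lie in $\A_n$, by Corollary \ref{cor:incl}. This proves (i).
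\end{proof}

\begin{remark}\label{rem:indep}
Theorem \ref{thm:exist} applies to the compact subsets of $U\cap\{D_{p,q}>0\}$, so the existence problem is solved asymptotically in $U$. On the other side of the hypersurface, take a rational point $a\in U$ with $D_{p,q}(a)<0$. For sufficiently divisible $m$ the vector $m\cdot a$ is admissible, by \S\ref{ssec:K}, but it is not the Chern vector of any nef bundle. If $p,q\geq 2$, then $pq>n$, so by (ii) this vector satisfies all the inequalities $s_\lambda>0$, $|\lambda|\leq n$, of \cite{FL}. If $p,q\geq 3$, its Chern classes and its Segre classes are moreover strictly log--concave. The first such case is the inequality $D_{3,3}>0$ on $\PP^5$.
\end{remark}

Finally, the lower and the upper bound for $\A_n$ agree in the limit $n\to\infty$. Recall the theorem of Aissen, Schoenberg, Whitney and Edrei \cite{ASW,Ed}: if $a_0=1$, then all minors of the infinite triangular matrix $(a_{j-i})_{i,j\geq 0}$ are non--negative if and only if $\sum_ka_kt^k$ has the form \eqref{eq:edrei}.

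\begin{corollary}\label{cor:edrei}
A sequence $(a_k)_{k\geq 1}$ of real numbers satisfies $(a_1,\ldots,a_n)\in\A_n$ for all $n$ if and only if $1+\sum_{k\geq 1}a_kt^k$ has the form \eqref{eq:edrei}.
\end{corollary}

\begin{proof}
If the series has the form \eqref{eq:edrei}, we apply Lemma \ref{lem:ops}. Conversely, assume that $(a_1,\ldots,a_n)\in\A_n$ for all $n$. By Corollary \ref{cor:incl} and \S\ref{ssec:series}, all minors of $(a_{j-i})_{0\leq i,j\leq n}$ are non--negative, for every $n$. The theorem just recalled gives the assertion.
\end{proof}

\end{document}
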